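# Cheeger Inequalities of All Orders for Cellular Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Ghrist asked how the spectrum of a sheaf Laplacian governs the distance from a cellular sheaf to one with a global section. We answer this question, for any number $k$ of sections, for sheaves on graphs satisfying a local curvature condition. The normalized distance to a sheaf with $k$ pointwise orthonormal sections lies between $\bar\lambda_k/2$ and $C\log^2(2k)\sqrt{\bar\lambda_k}$, where $\bar\lambda_k$ is the mean of the $k$ smallest eigenvalues. It is also at most $C\sqrt{\lambda_{2k}\log 2k}$, which is optimal. The constants depend neither on the graph nor on the dimensions of the stalks. The curvature condition holds for orthogonal bundles, and can be arranged by a choice of inner products on every polystable sheaf. Without some such condition the inequalities are false. The main tool is a stability estimate for Gram–Schmidt orthogonalization with Gaussian pivots which involves no condition number.

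## 1 Introduction

The kernel of a graph Laplacian counts connected components, and the Cheeger inequalities make this count robust. A graph has $k$ small eigenvalues when, and only when, a small alteration produces $k$ components.

The kernel of a sheaf Laplacian is the space of global sections, and one expects a robust version of this fact as well. Hansen and Ghrist [HG19, §7.2, §9.2] call it a *structural Cheeger inequality*. They propose to perturb the restriction maps, and to weigh the Frobenius norm of the perturbation against the support of the section it creates.

There are two obstacles. The first is that a section of a general sheaf may grow or decay from vertex to vertex, so that the usual rounding of an eigenvector destroys it [HG19, §7.1]. The second appears for $k>1$, even for orthogonal bundles. Different sections can share a vertex, so that disjointness of supports must give way to orthogonality in each stalk. One must then choose orthonormal frames coherently across the graph, from eigenvectors whose local evaluations may have any rank and any condition number.

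We remove the first obstacle with a curvature $\kappa$, read off from the restriction maps, and the second with a random construction of frames. The result is that the structural Cheeger constants $h_k$ of every weighted sheaf with $\kappa\le1$ satisfy

$$\tfrac12\bar\lambda_k\le h_k\le C\log^2(2k)\sqrt{\bar\lambda_k+\kappa},\qquad h_k\le C\sqrt{(\bar\lambda_{2k}+\kappa)\log 2k},$$

with $C$ absolute. Orthogonal bundles have $\kappa=0$. So does every polystable sheaf, for suitable inner products. This includes every discrete vector bundle with completely reducible holonomy, however far from orthogonal.

Notation is fixed in §2. The constants $h_k$ and $\kappa$ are defined in §3, which also reviews earlier work. Section 4 relates curvature to stability, and §5 constructs the frames. The inequalities are proved in §6. We show in §7 what cannot be improved, and list some questions in §8.

## 2 Preliminaries

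### 2.1 Sheaves and Laplacians

Let $G$ be a finite graph without loops or isolated vertices, with edge weights $w_e>0$ and degrees $d_v=\sum_{e\ni v}w_e$. A *sheaf* $\mathcal F$ on $G$ consists of finite-dimensional real stalks $\mathcal F(v)$, $\mathcal F(e)$ and restriction maps $F_{ve}\colon\mathcal F(v)\to\mathcal F(e)$ for $v\trianglelefteq e$. It is *weighted* if the stalks carry inner products. It is a *discrete vector bundle* if all $F_{ve}$ are invertible, and an *orthogonal bundle* if they are all orthogonal.

For a $0$-cochain $x$ put

$$\|x\|^2=\sum_v d_v|x_v|^2,\qquad \|\delta x\|^2=\sum_{e=uv}w_e|F_{ue}x_u-F_{ve}x_v|^2 .$$

The Laplacian $\delta^*\delta$ has eigenvalues $\lambda_1\le\dots\le\lambda_N$, and its kernel is the space of global sections. We write $\bar\lambda_k=(\lambda_1+\dots+\lambda_k)/k$.

### 2.2 Gaussian Vectors

The norm of a linear map is its Frobenius norm unless marked otherwise. The letters $c,C$ denote positive absolute constants, and $\mathbb E[Z;\mathcal A]$ means $\mathbb E[Z1_{\mathcal A}]$.

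Let $g$ be a standard Gaussian vector in $\mathbb R^k$. For each fixed $p\ge1$, the quantity $(\mathbb E|Xg|^p)^{1/p}$ is comparable to $\|X\|$, uniformly in the linear map $X$. For linear maps $X,E$ on $\mathbb R^k$ define

$$\Phi(X,E)=\mathbb E\,|Xg||Eg| .$$

The variable $Z=|Xg||Eg|$ has $\mathbb EZ^2\ge\|X\|^2\|E\|^2$ and $\mathbb EZ^4\le C\|X\|^4\|E\|^4$. Hölder's inequality therefore gives

$$c\|X\|\|E\|\le\Phi(X,E)\le\|X\|\|E\|.$$

## 3 Definitions

### 3.1 Structural Cheeger Constants

A *$k$-frame* is a list $y_1,\dots,y_k$ of nonzero $0$-cochains whose nonzero values at each vertex are orthonormal. Thus $\|y_i\|^2$ is the volume of the support of $y_i$. The *frustration* of a cochain is $\eta(y)=\|\delta y\|^2/\|y\|^2$.

**Definition 3.1.** For $k\le N$, the $k$-th *structural Cheeger constant* of $\mathcal F$ is

$$h_k=\inf\ \frac1k\sum_{i=1}^k\frac1{\|y_i\|^2}\sum_{v\trianglelefteq e}w_e\,\big|(F'_{ve}-F_{ve})\,y_i(v)\big|^2 .$$

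The infimum is over all sheaves $\mathcal F'$ with the same stalks as $\mathcal F$, and all $k$-frames consisting of global sections of $\mathcal F'$.

One may always take $F'_{ve}=F_{ve}$ on the orthogonal complement of the frame. The $k$ numerators then add up to the squared Frobenius distance $\sum w_e\|F'_{ve}-F_{ve}\|^2$. In particular, $h_1$ is the least ratio of this squared distance to the volume of the support of a unit-length section.

**Lemma 3.2.** *Let $\eta_k$ be the minimum of $\frac1k\sum_i\eta(y_i)$ over all $k$-frames. Then $\frac12\bar\lambda_k\le\frac12\eta_k\le h_k\le\eta_k$.*

*Proof.* The members of a frame are orthogonal cochains, so $\bar\lambda_k\le\eta_k$ by Ky Fan's principle. If $y$ is a section of $\mathcal F'$, then on an edge $e=uv$,

$$|F_{ue}y_u-F_{ve}y_v|^2\le2|(F'_{ue}-F_{ue})y_u|^2+2|(F'_{ve}-F_{ve})y_v|^2.$$

This gives the second inequality.

Conversely, let a frame be given. If $y_i$ is nonzero at both ends of $e$, let both new restriction maps send it to $\frac12(F_{ue}y_i(u)+F_{ve}y_i(v))$. If it is nonzero at only one end, send it to $0$. By orthonormality these prescriptions are compatible. They make each $y_i$ a section, with numerator at most $\|\delta y_i\|^2$. ∎

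For the constant sheaf, a frame is a list of signed indicator functions of disjoint sets. Then $h_k$ is comparable to the least mean conductance of $k$ disjoint sets.

### 3.2 Curvature

**Definition 3.3.** The *curvature* of a weighted sheaf is the least $\kappa\ge0$ such that

$$\sum_{e\ni v}w_eF_{ve}^*F_{ve}\succeq(1-\kappa)\,d_v\,\mathrm{id}\qquad\text{and}\qquad F_{ue}F_{ue}^*+F_{ve}F_{ve}^*\preceq2(1+\kappa)\,\mathrm{id}$$

for every vertex $v$ and every edge $e=uv$.

With $\kappa=0$, equality in the first condition says that the sheaf is normalized in the sense of [HG19, §3.4]. The second condition is its counterpart on edges. When $\kappa\le1$, all restriction maps have operator norm at most $2$.

### 3.3 Comparison with Previous Work

For the constant sheaf, Lee, Oveis Gharan, and Trevisan [LOT14] found $k$ disjoint sets of conductance $O(\sqrt{\lambda_{2k}\log k})$. Louis, Raghavendra, Tetali, and Vempala [LRTV12] proved a similar bound. Li [Li26] has recently replaced $\lambda_{2k}$ by $\lambda_k$. We do not improve on Li's theorem for the constant sheaf. Higher-order inequalities are also known for signed graphs [AL20] and for magnetic Laplacians [LLPP15]. All these results concern line bundles and disjoint supports.

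For orthogonal bundles of rank $d$, Bandeira, Singer, and Spielman [BSS13], extending Trevisan [Tre12], proved $\lambda_1\le\eta_1\le\sqrt{10\lambda_1}$. They also round $d$ eigenvectors to a full orthonormal frame. That result loses a factor polynomial in $d$ and requires a spectral gap in the underlying graph. Guadagnuolo, Borgi, Thanou, and Liò [GBTL26] extend these inequalities to the Bochner part of a sheaf Laplacian. Their Forman curvature is a different quantity from $\kappa$. Hansen [Han20] showed that cut-based Cheeger inequalities fail for matrix-weighted graphs. We know of no earlier inequality of arbitrary order that is uniform in the rank, even for orthogonal bundles.

The stability theory of §4.1 is King's [Kin94]. Dönmez, Mosig, Fritsche, and Koch [DMFK26] have applied it to sheaf diffusion.

## 4 Curvature and Stability

### 4.1 Choosing the Inner Products

Define the *degree* of a sheaf by

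$$\deg\mathcal F=\sum_vd_v\dim\mathcal F(v)-2\sum_ew_e\dim\mathcal F(e).$$

A sheaf of degree zero is *semistable* if no subsheaf has positive degree. It is *stable* if it is nonzero and every proper nonzero subsheaf has negative degree. It is *polystable* if it is a direct sum of stable sheaves. Polystable sheaves represent the points of King's moduli space.

The next statement is King's correspondence for the incidence quiver of $G$. We include a proof, since our scalars and weights are real.

**Proposition 4.1.** *A polystable sheaf has inner products with $\kappa=0$. A sheaf of degree zero is semistable if and only if it has inner products with arbitrarily small $\kappa$. Every discrete vector bundle is semistable, and it is polystable if its holonomy is completely reducible.*

*Proof.* Let $\mathcal F$ be stable, with auxiliary inner products. For a family $A=(A_\sigma)$ of self-adjoint operators on the stalks, put

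$$\mathcal N(A)=\sum_{v\trianglelefteq e}w_e\operatorname{tr}\big(e^{-A_v}F_{ve}^*e^{A_e}F_{ve}\big)+\sum_vd_v\operatorname{tr}A_v-2\sum_ew_e\operatorname{tr}A_e .$$

This is unchanged when the same scalar is added to every $A_\sigma$. Along a ray $tA$, the first term is a positive combination of exponentials in $t$, so $\mathcal N(tA)$ is convex.

Suppose that $A$ is not scalar. If some exponent is positive, then $\mathcal N(tA)\to\infty$. Otherwise the spectral subspaces $\mathcal G_s=\{A\le s\}$ form subsheaves. The linear part of $\mathcal N(tA)$ is then $-t\int\deg\mathcal G_s\,ds$, which tends to $\infty$ by stability. By convexity and compactness of the sphere of directions, $\mathcal N$ attains its minimum. For the minimizing inner products $e^{A_\sigma}$, the critical point equations are the two conditions of Definition 3.3, with equality and $\kappa=0$. Orthogonal direct sums give the polystable case.

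A minimal nonzero subsheaf of degree zero in a semistable sheaf is stable, and the quotient by it is semistable. So a semistable sheaf has a filtration with stable quotients. Split the filtration in each stalk, and use the inner products just found on the quotients. The restriction maps are block triangular. Rescaling the summands makes the off-diagonal blocks, and hence $\kappa$, as small as desired.

Conversely, for any subsheaf $\mathcal G$,

$$(1-\kappa)\sum_vd_v\dim\mathcal G(v)\le\sum_{v\trianglelefteq e}w_e\big\|F_{ve}|_{\mathcal G(v)}\big\|^2\le2(1+\kappa)\sum_ew_e\dim\mathcal G(e).$$

Letting $\kappa\to0$ gives $\deg\mathcal G\le0$.

Finally, $\deg\mathcal G=\sum_{e=uv}w_e(\dim\mathcal G(u)+\dim\mathcal G(v)-2\dim\mathcal G(e))$. For a subsheaf of a bundle this is nonpositive, and it vanishes exactly for subbundles. ∎

### 4.2 A Bochner Inequality

Small curvature forces cochains of low energy to be nearly parallel.

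**Lemma 4.2.** *Suppose $\kappa\le1$. For each edge $e=uv$ there are a Euclidean space $H_e\supseteq\mathcal F(e)$ and isometries $V_{ue}\colon\mathcal F(u)\to H_e$, $V_{ve}\colon\mathcal F(v)\to H_e$ such that every $0$-cochain $x$ satisfies*

$$\sum_{e=uv}w_e\Big(|V_{ue}x_u-V_{ve}x_v|^2+|(F_{ue}-V_{ue})x_u|^2+|(F_{ve}-V_{ve})x_v|^2\Big)\le C\big(\|\delta x\|^2+\kappa\|x\|^2\big).$$

*Proof.* Put $x_e=\frac12(F_{ue}x_u+F_{ve}x_v)$ and $S=2\sum_ew_e|x_e|^2$. The parallelogram law and the vertex condition give $S\ge(1-\kappa)\|x\|^2-\frac12\|\delta x\|^2$. By the edge condition,

$$\sum_{v\trianglelefteq e}w_e|x_v-F_{ve}^*x_e|^2\le\|x\|^2-2S+(1+\kappa)S\le2\kappa\|x\|^2+\tfrac12\|\delta x\|^2. \tag{1}$$

Take $H_e=\mathcal F(e)\oplus\mathcal F(u)\oplus\mathcal F(v)$. For $F=F_{ve}$, choose an isometry $V=V_{ve}$ into $H_e$ with $F=V(F^*F)^{1/2}$. Then

$$|(F-V)x_v|\le|(F^*F-1)x_v|\le2|Fx_v-x_e|+|F^*x_e-x_v|.$$

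Here $2|Fx_v-x_e|=|(\delta x)_e|$, so (1) bounds the last two terms in the lemma. The first term follows by the triangle inequality. ∎

## 5 Random Frames

Given a linear map $X$ on $\mathbb R^k$, we orthonormalize the vectors $Xg_1,Xg_2,\dots$, where the $g_i$ are independent Gaussian vectors. This is the randomized range finder of numerical linear algebra [HMT11], run until it exhausts the range.

Each step shrinks the residual of $X$ and amplifies a perturbation $E$. The point of this section is that the two effects cancel: $\Phi$ is a supermartingale.

### 5.1 One Pivot

Let $X\ne0$ and $E$ be linear maps from $\mathbb R^k$ to a Euclidean space, and let $g$ be Gaussian. Put

$$z=Xg,\qquad q=\frac z{|z|},\qquad a=X^*q,\qquad O=1-\frac{ga^*}{|z|},\qquad X_+=(1-qq^*)X=XO .$$

Write $B=X^*X$ and $B_+=X_+^*X_+=B-aa^*$. Write $m=\|X\|^2$ and $m_+=\|X_+\|^2=m-|a|^2$. Finally, let $\Phi=\Phi(X,E)$ and

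$$\theta(X)=\frac{\|B\|^2}{m^2},\qquad W=\frac{|Eg|}{|z|},\qquad \Gamma(X,E)=\mathbb E\,\frac{|X_+^*Eg|^2}{|Xg||Eg|},$$

with $\Gamma(X,0)=0$.

The next two lemmas are homogeneous, so in their proofs we take $\|X\|=\|E\|=1$. Then $c\le\Phi\le1$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $B$, so that $\sigma_1^2\le\theta\le\sigma_1$. We distinguish two cases, using a small absolute constant $\sigma_*\le1/8$ to be fixed in Lemma 5.2.

Call $X$ *diffuse* if $\sigma_1\le\sigma_*$. By concavity of the logarithm,

$$\mathbb Ee^{-t|z|^2}=\prod_j(1+2t\sigma_j)^{-1/2}\le(1+t/4)^{-4}.$$

Integrating against $t^2\,dt$ gives $\mathbb E|z|^{-6}\le C$. Since $|a|=|Bg|/|z|$, Hölder's inequality yields

$$\mathbb E|a|^2+\mathbb E\frac{|a|^2}{|z|}+\mathbb E|a|^2W\le C\theta,\qquad \mathbb EW^2\le C,\qquad \mathbb E|a||E^*q|\le C\sqrt\theta\,\|X^*E\|. \tag{2}$$

The constants in (2) do not depend on $\sigma_*$.

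Otherwise call $X$ *concentrated*. Then $\theta\ge\sigma_*^2$. Let $f$ be a top unit eigenvector of $B$, and write $g=\gamma f+g^\circ$ with $g^\circ\perp f$. With $T=|Xg^\circ|^2$, which is independent of $\gamma$, we have

$$|z|^2=\sigma_1\gamma^2+T,\qquad |Eg|\le|Eg^\circ|+|\gamma|,\qquad |a|\le1. \tag{3}$$

**Lemma 5.1.** *The following estimates hold.*

(a) $c\theta m\le\mathbb E|a|^2\le C\theta m$, *and* $\mathbb E[\,|a|^2;\ |z|<s\|X\|\,]\le Cs\theta m$ *for* $s>0$.

(b) $\mathbb E[\,|a|^2W;\ |z|\ge s\|X\|\,]\le C\log(1/s)\,\theta\Phi$ *for* $0<s\le1/2$.

(c) $\mathbb E|a||E^*q|\le C(\Gamma+\theta\Phi)$.

*Proof.* The lower bound in (a) follows from $(\mathbb E|Bg|)^2\le\mathbb E|a|^2\,\mathbb E|z|^2$.

If $X$ is concentrated, then $\theta\ge c$, and the other claims follow from (3). Indeed, $\mathbb P(|z|<s)\le Cs$, and

$$\mathbb E\frac{|Eg^\circ|+|\gamma|}{\max(\sqrt{\sigma_*}\,|\gamma|,\,s)}\le C\log(1/s).$$

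If $X$ is diffuse, then (a) and (b) follow from (2). For (c), use $X^*=X_+^*+aq^*$ and Cauchy–Schwarz to get

$$\|X^*E\|\le C\,\mathbb E|X^*Eg|\le C\big(\mathbb E|X_+^*Eg|+\mathbb E|a||Eg|\big)\le C\big(\sqrt\Gamma+\sqrt\theta\big).$$

Insert this in (2). ∎

**Lemma 5.2.** *The following inequalities hold.*

(a) $\mathbb E\,\Phi(X_+,EO)\le\Phi$.

(b) $\mathbb E\,\Phi\big(X_+,(1-qq^*)EO\big)\le\Phi-\Gamma/2$.

(c) $\mathbb E[\,m_+\Phi(X_+,EO)\,]\le(1-c\theta)\,m\Phi$.

*Proof.* If $X$ has rank one, then $X_+=0$ and there is nothing to prove. Assume the rank is at least two.

*A change of variables.* Let $g'$ be an independent copy of $g$. Let $\Psi(p,u)\ge0$ be even in each argument and homogeneous of degree two in $p$. We claim that

$$\mathbb E\,\Psi(Og',q)=\mathbb E\left[\frac{|X_+g'|^2}{|Xg|^2}\,\Psi\Big(g,\frac{X_+g'}{|X_+g'|}\Big)\right]. \tag{4}$$

Let $A$ be the $k\times2$ matrix with columns $g,g'$, and put $e_\alpha=(\cos\alpha,\sin\alpha)$. For every $\alpha$, the pair $(Ae_\alpha,Ae_{\alpha+\pi/2})$ has the law of $(g,g')$. The matrix $M=A^*BA$ is almost surely positive definite. Write $M_\alpha=\langle e_\alpha,Me_\alpha\rangle$, and define $\beta\in(\alpha,\alpha+\pi)$ by $\langle e_\alpha,Me_\beta\rangle=0$.

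For the pair indexed by $\alpha$, the vector $Og'$ equals $Ae_\beta/\sin(\beta-\alpha)$. Up to sign, $q$ is the unit vector in the range of $XA$ orthogonal to $XAe_\beta$.

The vectors $M^{1/2}e_\alpha$ and $M^{1/2}e_\beta$ are orthogonal, and the argument of $M^{1/2}e_\alpha$ has derivative $\sqrt{\det M}/M_\alpha$. Hence $d\alpha/M_\alpha=d\beta/M_\beta$. Also $M_\alpha M_\beta=\det M\,\sin^2(\beta-\alpha)$. Together these give

$$\frac{d\alpha}{\sin^2(\beta-\alpha)}=\frac{\det M}{M_\beta^2}\,d\beta .$$

Average the left side of (4) over $\alpha$ modulo $\pi$, change variables to $\beta$, and rename $(Ae_\beta,Ae_{\beta+\pi/2})$ as $(g,g')$. Then $M_\beta=|Xg|^2$ and $\det M=|Xg|^2|X_+g'|^2$, which proves (4).

Apply (4) with $\Psi$ equal in turn to

$$|Xp||Ep|,\qquad |Xp|\,|(1-uu^*)Ep|,\qquad |Xp||Ep|\,(1-|X^*u|^2).$$

In the second case use $|(1-uu^*)y|\le|y|-\langle u,y\rangle^2/(2|y|)$. In the third use $X^*X_+=B_+$. Integrating out $g'$, we obtain

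$$\begin{aligned}
\mathbb E\,\Phi(X_+,EO)&=\mathbb E[Wm_+],\\
\mathbb E\,\Phi(X_+,(1-qq^*)EO)&\le\mathbb E[Wm_+]-\Gamma/2,\\
\mathbb E[m_+\Phi(X_+,EO)]&=\mathbb E\big[W(m_+-\|B_+\|^2)\big].
\end{aligned}$$

*Proof of (a) and (b).* It remains to show that

$$\mathbb E[Wm_+]\le\Phi. \tag{5}$$

For $\varepsilon>0$, the functions $f_1=(\varepsilon+|Eg|^2)^{1/2}$ and $f_2=(\varepsilon+|Xg|^2)^{1/2}$ are smooth, even and convex. Their gradients have mean zero. As in [Hu97], the Gaussian covariance identity gives

$$\mathbb E\langle\nabla f_1,\nabla f_2\rangle=\int_0^1\mathbb E\operatorname{tr}\Big(\nabla^2f_1(g)\,\nabla^2f_2\big(sg+\sqrt{1-s^2}\,g'\big)\Big)\,ds\ge0 .$$

Integration by parts now yields

$$\mathbb E[f_1\Delta f_2]=\mathbb E[f_1\langle g,\nabla f_2\rangle]-\mathbb E\langle\nabla f_1,\nabla f_2\rangle\le\mathbb E[f_1f_2].$$

As $\varepsilon\to0$, the nonnegative function $\Delta f_2$ tends to $m_+/|z|$. Fatou's lemma gives (5).

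*Proof of (c), diffuse case.* We have $\|B_+\|\ge\sqrt\theta-|a|^2$. By (2), the event $|a|^2>\sqrt\theta/2$ has probability at most $C\sqrt{\sigma_*}$. Moreover $\mathbb EW^2\le C$, and $\mathbb EW\ge(\mathbb E|Eg|)^2/\Phi\ge c$. Fix $\sigma_*$ so small that this event carries at most half of $\mathbb EW$. Then $\mathbb E[W\|B_+\|^2]\ge c\theta$, and (c) follows from (5).

*Proof of (c), concentrated case.* Let $\mathcal A$ be the event $\|B_+\|\le\varepsilon$, where $\varepsilon\le\sigma_*/2$. We have

$$|X_+f|^2=\frac{\sigma_1T}{\sigma_1\gamma^2+T}\le\|B_+\|,\qquad m_+\le|X_+f|^2+(1-\sigma_1).$$

So $T\le2\varepsilon\gamma^2$ on $\mathcal A$. By (3),

$$\mathbb E[Wm_+;\mathcal A]\le C\,\mathbb E\left[(|Eg^\circ|+|\gamma|)\Big(\frac T{|\gamma|^3}+\frac{1-\sigma_1}{|\gamma|}\Big);\ T\le2\varepsilon\gamma^2\right].$$

Integrating over $\gamma$ first, the term containing $T/|\gamma|^3$ contributes at most $C\,\mathbb E[\varepsilon|Eg^\circ|+\sqrt{\varepsilon T}]\le C\sqrt\varepsilon$.

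In the other term, bound the indicator by $(2\varepsilon\gamma^2/T)^{1/8}$. The variable $T/(1-\sigma_1)$ is a convex combination of squares of standard Gaussians, so $\mathbb ET^{-1/4}\le C(1-\sigma_1)^{-1/4}$ by convexity. By Cauchy–Schwarz, this term contributes at most $C\varepsilon^{1/8}$.

Fix $\varepsilon$ so small that $\mathbb E[Wm_+;\mathcal A]\le\Phi/2$. Outside $\mathcal A$ we have $\|B_+\|^2\ge\varepsilon^2m_+$. Therefore

$$\mathbb E\big[W(m_+-\|B_+\|^2)\big]\le(1-\varepsilon^2)\,\mathbb E[Wm_+]+\varepsilon^2\,\mathbb E[Wm_+;\mathcal A]\le(1-\varepsilon^2/2)\,\Phi .$$

Since $\theta\le1$, this proves (c). ∎

### 5.2 Iteration

Fix independent Gaussian vectors $g_1,\dots,g_k$ in $\mathbb R^k$, to be shared by all maps $X$. Starting with $X_0=X$ and $O_0=1$, define for $i\le\operatorname{rank}X$

$$z_i=X_{i-1}g_i,\qquad q_i=\frac{z_i}{|z_i|},\qquad a_i=X_{i-1}^*q_i,\qquad p_i=O_{i-1}g_i,$$

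$$X_i=(1-q_iq_i^*)X_{i-1},\qquad O_i=O_{i-1}\Big(1-\frac{g_ia_i^*}{|z_i|}\Big).$$

These are almost surely well defined. Let $Q_i$ be the orthogonal projection onto the span of $Xg_1,\dots,Xg_i$. By induction, $X_i=(1-Q_i)X=XO_i$, and $1-O_i$ has range in the span of $g_1,\dots,g_i$. Thus

$$z_i=Xp_i,\qquad p_i\in g_i+\operatorname{span}(g_1,\dots,g_{i-1}),\qquad \sum_ia_ia_i^*=X^*X.$$

We damp the very small pivots. Fix $0<\tau\le1/2$ and put $\ell=\log(1/\tau)$. Let $\chi(\rho)$ equal $0$ for $\rho\le\tau^2$, equal $1$ for $\rho\ge\tau$, and be affine in $\log\rho$ in between. Set

$$\rho_i=\frac{\min(|z_i|,\|X_{i-1}\|)}{\|X\|},\qquad b_i(X)=\chi(\rho_i)\,a_i\in\mathbb R^k .$$

For $i>\operatorname{rank}X$, put $q_i=0$ and $b_i=0$. If $V$ is an isometry, then $q_i(VX)=Vq_i(X)$ and $b_i(VX)=b_i(X)$.

**Proposition 5.3.** *Let $X,Y,E$ be linear maps from $\mathbb R^k$ to a Euclidean space. Write $b_i,q_i$ for the data of $X$ and $b_i',q_i'$ for those of $Y$. Put $D=\|X-Y\|(\|X\|+\|Y\|)$. Then:*

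(a) $\sum_ib_ib_i^*\preceq X^*X$ *and* $\mathbb E\sum_i|b_i|^2\ge(1-C\sqrt\tau)\|X\|^2$;

(b) $\mathbb E\sum_{i\le\operatorname{rank}X}|b_i|^2\,|Ep_i|/|z_i|\le C\ell^2\|X\|\|E\|$;

(c) $\mathbb E\sum_i\min(|b_i|,|b_i'|)^2\,|q_i-q_i'|^2\le C\ell^2D$;

(d) $\mathbb E\sum_i|b_i-b_i'|\,(|b_i|+|b_i'|)\le C\ell D$.

*Proof.* When only $X$ and $E$ are involved, we normalize $\|X\|=\|E\|=1$. Write $m_i=\|X_i\|^2$ and $\theta_i=\theta(X_i)$. The lemmas of §5.1 are applied at step $i$ conditionally on $g_1,\dots,g_{i-1}$.

(a) The first claim is immediate. The indices with $m_{i-1}<\tau$ have $\sum|a_i|^2\le\tau$. Any other index with $\rho_i<\tau$ has $|z_i|<\sqrt\tau\,\|X_{i-1}\|$. By Lemma 5.1(a), these contribute at most $C\sqrt\tau\sum_i\mathbb E|a_i|^2=C\sqrt\tau$ in expectation.

(b) Let $\varphi(m)=\log(1+m/\tau^4)$ and $\omega(m)=m/(m+\tau^4)$. Then $\omega\le\varphi$, and by concavity

$$\varphi(m_+)\le\varphi(m)-\omega(m)+\omega(m)\,m_+/m .$$

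Parts (a) and (c) of Lemma 5.2 give

$$\mathbb E[\varphi(m_+)\Phi(X_+,EO)]\le\varphi(m)\Phi-c\,\omega(m)\,\theta\Phi .$$

Apply this to each pair $(X_i,EO_i)$ and sum. The result is

$$\sum_{i\ge0}\mathbb E\big[\theta_i\,\Phi(X_i,EO_i);\ m_i\ge\tau^4\big]\le C\ell . \tag{6}$$

Call $i$ *live* if $\rho_i\ge\tau^2$. A live index has $m_{i-1}\ge\tau^4$ and $|z_i|\ge\tau^2\|X_{i-1}\|$. Since $Ep_i=EO_{i-1}g_i$, Lemma 5.1(b) and (6) give

$$\mathbb E\sum_{i\text{ live}}|a_i|^2\frac{|Ep_i|}{|z_i|}\le C\ell^2 . \tag{7}$$

This implies (b).

(c) Let $E=Y-X$, and let $i$ be at most both ranks. The difference $p_i'-p_i$ lies in the span of $g_1,\dots,g_{i-1}$, whose image under $X$ is orthogonal to $q_i$. Hence

$$\langle q_i,q_i'\rangle=\frac{\langle q_i,Xp_i'+Ep_i'\rangle}{|z_i'|}=\frac{|z_i|+\langle q_i,Ep_i'\rangle}{|z_i'|}.$$

If $|z_i|\ge|z_i'|$, then $|q_i-q_i'|^2\le2|Ep_i'|/|z_i'|$. Otherwise, by symmetry, $|q_i-q_i'|^2\le2|Ep_i|/|z_i|$. Now apply (b) to both $X$ and $Y$.

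(d) We first prove an infinitesimal version. Suppose the rank of $X+tE$ is constant near $t=0$, and let a dot denote the derivative there. Put $E_i=(1-Q_i)EO_i$. This is obtained from $E_{i-1}$ by the operation in Lemma 5.2(b), so

$$\sum_{i\ge0}\mathbb E\,\Gamma(X_i,E_i)\le2. \tag{8}$$

Also $|E_ig|\le|EO_ig|$ for all $g$, so (6) holds with $E_i$ in place of $EO_i$.

We have $\dot X_i=EO_i+X\dot O_i$, and the range of $X\dot O_i$ is orthogonal to that of $X_i$. Therefore $B_i=X_i^*X_i$ satisfies $\dot B_i=X_i^*E_i+E_i^*X_i$. Since $|z_i|^2=\langle g_i,B_{i-1}g_i\rangle$ and $a_i=B_{i-1}g_i/|z_i|$, it follows that

$$\dot a_i=E_{i-1}^*q_i+\frac{X_i^*E_{i-1}g_i}{|z_i|}.$$

The derivatives of $|z_i|$ and $\|X_{i-1}\|$ are bounded by $|Ep_i|$ and $\|E_{i-1}\|$ respectively. So $|b_i||\dot b_i|$ vanishes unless $i$ is live, in which case it is at most

$$|a_i||E_{i-1}^*q_i|\;+\;|a_i|\frac{|X_i^*E_{i-1}g_i|}{|z_i|}\;+\;\frac{|a_i|^2}{\ell}\left(\frac{|Ep_i|}{|z_i|}+\frac{\|E_{i-1}\|}{\|X_{i-1}\|}+1\right).$$

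Sum over live $i$ and take expectations. Each of the three terms contributes at most $C\ell$:

- the first by Lemma 5.1(c), (6) and (8);
- the second by Cauchy–Schwarz, which bounds it by the geometric mean of the left sides of (7) and (8);
- the third by (7), Lemma 5.1(a) and (6).

Undoing the normalization,

$$\mathbb E\sum_i|b_i||\dot b_i|\le C\ell\,\|X\|\|E\|. \tag{9}$$

Now let $E=Y-X$, and consider the segment $X(t)=X+tE$ for $0\le t\le1$. Its rank equals a constant $r$ outside a finite set. For $i\le r$ and almost every choice of the Gaussians, $Q_i(t)$ is a bounded rational function of $t$, so it extends smoothly to $[0,1]$.

Define $b_i(t)$ using these extensions. It is Lipschitz, because $\chi$ vanishes near the zeros of $z_i(t)$. (If $X(t_0)=0$, then simply $b_i(t)=|t-t_0|\,b_i(E)$.) It also has the correct value at $t=0$. For $i\le\operatorname{rank}X$ there is almost surely no singularity there. For larger $i$, the range of $Q_{i-1}(0)$ contains that of $X$, so $z_i(0)=0$ and $b_i(0)=0$. The same holds at $t=1$.

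Finally, any two vectors satisfy

$$\tfrac12(|b|+|b'|)\,|b-b'|^2\le\big\langle|b|b-|b'|b',\ b-b'\big\rangle .$$

Hence $|b-b'|(|b|+|b'|)\le2\big||b|b-|b'|b'\big|$. The derivative of $|b|b$ has length at most $2|b||\dot b|$, so integrating (9) along the segment proves (d). ∎

## 6 The Cheeger Inequality

We need one more ingredient, a standard Gaussian partition of the sphere (compare [CMM06, LRTV12]).

**Lemma 6.1.** *For $t\ge1$ there is a random labeling of the unit sphere of $\mathbb R^k$ with the following properties. Points $\xi,\xi'$ receive different labels with probability at most $Ct|\xi-\xi'|$. If $|\xi-\xi'|\ge1/2$, they receive the same label with probability at most $e^{-t^2/30}$.*

*Proof.* Take independent Gaussian vectors $\gamma_1,\gamma_2,\dots$, and label $\xi$ by the first $j$ with $\langle\gamma_j,\xi\rangle\ge t$. Let $\mathcal A,\mathcal A'$ be the events that $\gamma_1$ passes this test for $\xi$ and for $\xi'$. The labels agree with probability $\mathbb P(\mathcal A\cap\mathcal A')/\mathbb P(\mathcal A\cup\mathcal A')$.

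Along an arc of a great circle of length $\alpha$, the function $\langle\gamma_1,\cdot\rangle$ crosses the level $t$ an expected $\alpha e^{-t^2/2}/\pi$ times. This bounds $\mathbb P(\mathcal A\triangle\mathcal A')$, while $\mathbb P(\mathcal A)\ge ce^{-t^2/2}/t$. The first claim follows.

If $|\xi-\xi'|\ge1/2$, then $|\xi+\xi'|\le\sqrt{15}/2$. So $\mathcal A\cap\mathcal A'$ forces a standard Gaussian to exceed $4t/\sqrt{15}$. This has probability at most $e^{-t^2/30}\,\mathbb P(\mathcal A)$. ∎

**Theorem 6.2.** *Let $\mathcal F$ be a weighted sheaf of curvature $\kappa\le1$. Let $1\le k\le N$ and $0<\epsilon<1$, and put $k'=\lceil(1-\epsilon)k\rceil$. Then there is a $k'$-frame with*

$$\sum_{i=1}^{k'}\eta(y_i)\le Ck\,\log\frac2\epsilon\,\Big(\sqrt{\log2k}+\log\frac2\epsilon\Big)\sqrt{\bar\lambda_k+\kappa}.$$

*Proof.* We may assume $\epsilon\ge1/(2k)$, since a smaller value gives the same $k'$. Put $\Lambda=\bar\lambda_k+\kappa$.

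*Step 1: local frames.* Let $X_v\colon\mathbb R^k\to\mathcal F(v)$ have as its columns the values at $v$ of the first $k$ orthonormal eigenvectors. Then $\sum_vd_vX_v^*X_v=\mathrm{id}$. Apply §5.2 to every $X_v$, with the same Gaussian vectors and with $\tau=c_0\epsilon^2$ for a small absolute constant $c_0$.

Call a pair $s=(v,i)$ a *slot* in *layer* $i$. It carries a vector $q_s\in\mathcal F(v)$, a vector $b_s\in\mathbb R^k$, and a *mass* $\mu_s=d_v|b_s|^2$. When $b_s\ne0$, write $\hat b_s=b_s/|b_s|$. By Proposition 5.3(a),

$$\sum_s\mu_s\,\hat b_s\hat b_s^*\preceq\mathrm{id},\qquad \mathbb E\Big[k-\sum_s\mu_s\Big]\le\epsilon k/16 . \tag{10}$$

Each edge $e=uv$ gives, in each layer, a *link* of weight $w_e$ between $s=(u,i)$ and $s'=(v,i)$. Attach to this link the numbers

$$\nu=|b_s-b_{s'}|\,(|b_s|+|b_{s'}|),\qquad \zeta=\min(|b_s|,|b_{s'}|)^2\,|F_{ue}q_s-F_{ve}q_{s'}|^2 .$$

We claim that

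$$\mathbb E\sum_{\text{links}}w_e\nu\le C\ell k\sqrt\Lambda,\qquad \mathbb E\sum_{\text{links}}w_e\zeta\le C\ell^2k\sqrt\Lambda. \tag{11}$$

With the isometries of Lemma 4.2, put

$$\Delta_e^2=\|V_{ue}X_u-V_{ve}X_v\|^2+\|(F_{ue}-V_{ue})X_u\|^2+\|(F_{ve}-V_{ve})X_v\|^2 .$$

Then $\sum_ew_e\Delta_e^2\le Ck\Lambda$, while $\sum_ew_e(\|X_u\|^2+\|X_v\|^2)=k$. By Cauchy–Schwarz,

$$\sum_{e=uv}w_e\Delta_e(\|X_u\|+\|X_v\|)\le Ck\sqrt\Lambda .$$

The first bound in (11) now follows from Proposition 5.3(d), applied to $V_{ue}X_u$ and $V_{ve}X_v$.

For the second, write

$$F_{ue}q_s-F_{ve}q_{s'}=(V_{ue}q_s-V_{ve}q_{s'})+(F_{ue}-V_{ue})q_s-(F_{ve}-V_{ve})q_{s'} .$$

Part (c) of Proposition 5.3 handles the first term. Part (b) handles the other two, because $|(F-V)q_i|^2\le3|Ep_i|/|z_i|$ for $E=(F-V)X$.

*Step 2: from slots to cochains.* Let $S$ be a nonempty set of slots of positive mass in a single layer, with total mass $\mu(S)$. Define

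$$\operatorname{cost}(S)=\sum_{\text{links inside }S}w_e(\nu+\zeta)+\sum_{\text{links from }s\in S\text{ to }s'\notin S}w_e|b_s|^2 .$$

We round by thresholds, as in [BSS13]. For $r>0$, let $y^r(v)=q_s$ if $s=(v,i)\in S$ and $|b_s|^2>r$, and let $y^r(v)=0$ otherwise. The restriction maps have operator norm at most $2$, and $\big||b_s|^2-|b_{s'}|^2\big|\le\nu$. Hence

$$\int_0^\infty\|y^r\|^2\,dr=\mu(S),\qquad \int_0^\infty\|\delta y^r\|^2\,dr\le4\operatorname{cost}(S).$$

So $S$ yields a nonzero cochain $y$ with

$$\eta(y)\le4\operatorname{cost}(S)/\mu(S). \tag{12}$$

Cochains obtained in this way from disjoint sets of slots form a frame, since the vectors $q_s$ at any one vertex are orthonormal.

*Step 3: a partition.* Label the slots of positive mass by applying Lemma 6.1 to the vectors $\hat b_s$, with $t^2=30\log(64k^2)$ and fresh randomness. A *piece* is a nonempty set consisting of all slots with a given layer and a given label.

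If both ends of a link have positive mass, then

$$(|b_s|^2+|b_{s'}|^2)\,|\hat b_s-\hat b_{s'}|\le C\nu . \tag{13}$$

If $b_{s'}=0$, then $|b_s|^2=\nu$. So the total cost $K$ of all pieces satisfies

$$\mathbb EK\le C(t\ell+\ell^2)\,k\sqrt\Lambda .$$

Fix a slot $s$. The slots with $|\hat b_{s'}-\hat b_s|<1/2$ have $\langle\hat b_{s'},\hat b_s\rangle\ge7/8$. By (10), their total mass is at most $64/49<3/2$. If the piece containing $s$ has mass greater than $2$, then other slots of total mass greater than $1/2$ share the label of $s$. By Markov's inequality, this has probability at most $2ke^{-t^2/30}\le\epsilon/16$.

Combining this with (10),

$$\mathbb E\Big[k-\sum_{\text{pieces }S}\min(\mu(S),2)\Big]\le\epsilon k/8 .$$

The variable in brackets is nonnegative. We can therefore fix an outcome with $K\le4\,\mathbb EK$ and

$$\sum_S\min(\mu(S),2)\ge k-\frac{\epsilon k}2\ge k'-\frac12 . \tag{14}$$

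The last inequality is checked separately for $\epsilon k\ge1$ and for $\epsilon k<1$.

*Step 4: splitting a piece.* Let $S$ be a piece of mass $\mu>1$, and put $\xi=\mu^{-1}\sum_{s\in S}\mu_s\hat b_s$. By (10) and Jensen's inequality, $\mu|\xi|^2\le1$. Hence

$$\frac1{2\mu}\sum_{s,s'\in S}\mu_s\mu_{s'}|\hat b_s-\hat b_{s'}|^2=\mu(1-|\xi|^2)\ge\mu-1 .$$

Split $S$ into $S^+$ and $S^-$ by a uniformly random hyperplane through the origin. Two unit vectors are separated with probability equal to their angle divided by $\pi$. This lies between $|\hat b_s-\hat b_{s'}|^2/(2\pi)$ and $|\hat b_s-\hat b_{s'}|/2$. Therefore

$$\mathbb E\min_\pm\mu(S^\pm)\ge\frac{\mathbb E[\mu(S^+)\mu(S^-)]}\mu\ge\frac{\mu-1}{2\pi}.$$

By (13), the expected sum of the costs of $S^+$ and $S^-$ is at most $C\operatorname{cost}(S)$. Compare the two expectations and apply (12). For some hyperplane, the two halves yield two cochains of total frustration at most $C\operatorname{cost}(S)/(\mu-1)$.

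*Step 5: selection.* Each piece $S$ makes an *offer*, with price $\operatorname{cost}(S)/\mu(S)$ and weight $\min(1,\mu(S))$. If $\mu(S)>1$, it makes a second offer, with price $\operatorname{cost}(S)/(\mu(S)-1)$ and weight $\min(1,\mu(S)-1)$.

All weights are at most $1$, and by (14) they sum to at least $k'-\frac12$. The weighted sum of the prices is at most $2K$. So there are at least $k'$ offers, and the $k'$ cheapest have total price at most $4K$.

Accept these offers. From a piece with one accepted offer, take the cochain of Step 2. From a piece with two, take the two cochains of Step 4. The result is a $k'$-frame of total frustration at most $CK$. Since $t\le C\sqrt{\log2k}$ and $\ell\le C\log(2/\epsilon)$, the theorem follows. ∎

**Corollary 6.3 (Structural Cheeger inequalities).** *Let $\mathcal F$ be a weighted sheaf of curvature $\kappa\le1$.*

(a) *For every $k\le N$,*

$$\tfrac12\bar\lambda_k\le h_k\le C\log^2(2k)\sqrt{\bar\lambda_k+\kappa}.$$

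(b) *If $2k\le N$, there is a $k$-frame in which every member satisfies*

$$\eta(y_i)\le C\sqrt{(\bar\lambda_{2k}+\kappa)\log2k}.$$

*The same bound therefore holds for $h_k$.*

*Proof.* For (a), take $\epsilon=1/(2k)$ and use Lemma 3.2. For (b), apply the theorem to $2k$ eigenvectors with $\epsilon=1/4$. Keep the $k$ least frustrated of the $\lceil3k/2\rceil$ cochains obtained. ∎

**Corollary 6.4.** *The inequalities of Corollary 6.3 hold with $\kappa=0$ for every orthogonal bundle. They hold with $\kappa=0$ for every polystable sheaf, with the inner products of Proposition 4.1. For every semistable sheaf, and in particular every discrete vector bundle, inner products can be chosen so that they hold with $\kappa$ arbitrarily small.* ∎

When $k=1$, the restriction to sections of unit length is inessential. Allow any nonzero section $x$ of $\mathcal F'$, and measure its support by $\|x\|^2/\max_v|x_v|^2$. The resulting constant is at most $h_1$. It is also at least $\lambda_1/2$, since

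$$\|\delta x\|^2\le2\max_v|x_v|^2\sum_{v\trianglelefteq e}w_e\|F'_{ve}-F_{ve}\|^2 .$$

So Corollary 6.3(a) holds for this constant too.

## 7 Limits of the Inequality

The square root cannot be improved, as the constant sheaf on a long cycle shows with $k=2$. The factor $\sqrt{\log k}$ in Corollary 6.3(b) is necessary for the constant sheaf on noisy hypercubes [LOT14, LRTV12]. The following examples show that curvature cannot be ignored.

**Example 7.1.** Hansen and Ghrist [HG19, §7.1] showed that the rounding lemma of [BSS13] fails when the restriction maps are only partial isometries. They left open whether the inequality itself survives. It does not.

Take a triangle with vertex stalks $\mathbb R,\mathbb R^2,\mathbb R$ and edge stalks $\mathbb R$. Let the restriction maps from $\mathbb R^2$ be the two coordinate projections, and let the others be identities. The global sections are the multiples of $(1,(1,1),1)$, so $\lambda_1=0$. No section is a $1$-frame, and the set of $1$-frames is compact. Hence $\eta_1>0$ and $h_1>0$.

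**Example 7.2.** For some sheaves, no choice of inner products helps. Consider the sheaf used in [HG19, §4.2] to obstruct Kron reduction. It lives on a star with three leaves, with stalk $\mathbb R^2$ at the center and stalk $\mathbb R$ on all other cells. The section with value $(x,y)$ at the center takes the values $x$, $y$, $x+y$ at the leaves. Thus $\bar\lambda_2=0$.

In any $2$-frame, one of the two members vanishes at each leaf. So some member vanishes at two leaves, and cannot be a nonzero section. By compactness, $h_2>0$ for all inner products and all edge weights.

## 8 Closing Questions

### 8.1 The Dependence on $k$

We have not determined the optimal factor in Corollary 6.3(a). It lies between $\sqrt{\log k}$ and $\log^2k$. The excess comes entirely from the factors of $\ell$ in Proposition 5.3. Is there a random frame for which that proposition holds with no damping and with absolute constants?

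### 8.2 Unstable Sheaves

The bearing and common-line sheaves of [HG19, §8] have edge stalks smaller than their vertex stalks. They have positive degree, and so lie outside Corollary 6.4. Example 7.2 shows that orthonormal frames are in general the wrong objects for sheaves of positive degree. What should replace them?

### 8.3 Higher-Dimensional Complexes

On a complex of dimension two or more, perturbed restriction maps must still commute. For which complexes can the perturbation of Lemma 3.2 be made to respect this, at comparable cost?
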